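\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Cent{Cent}
\DeclareMathOperator\SCDer{SCDer}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\lt{lt}
\DeclareMathOperator\rank{rank}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\fh{\mathfrak h}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\Gm{\Gamma}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\De{\Delta}
\newcommand\sg{\sigma}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\wh{\widehat}

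\begin{document}

\title[Isomorphism and isotopy]{Isomorphism and isotopy for extended affine
Lie algebras and Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two centreless Lie tori are isomorphic as Lie algebras if and only
if they are isotopic. The base field is any field of characteristic $0$, and the
grading groups are any torsion-free abelian groups. We then refine the
Allison--Faulkner correspondence between isotopy classes and families of extended
affine Lie algebras (EALAs) to a classification of individual EALAs, as abstract
Lie algebras, by a Lie torus, an algebra of derivations and a class in its third
cohomology. For the full algebra of skew-centroidal derivations in nullity $2$,
we compute this cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A Lie torus is a Lie algebra together with a grading by $Q\times\Lm$, where $Q$
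is a root lattice and $\Lm$ is an abelian group. An extended affine Lie algebra
(EALA) is a Lie algebra together with a Cartan subalgebra and an invariant form.
In both cases one would like to know how much of the additional structure is
determined by the multiplication. The grading of a Lie torus can be shifted by a
homomorphism $Q\to\Lm$, giving an isotope, so the most one can expect is that it
is determined up to isotopy.

Neher \cite{N2} attached to each centreless Lie torus $L$, with $\Lm$ finitely
generated, a family of EALAs $E(L,D,\tau)$, where $D$ is an algebra of
derivations of $L$ and $\tau$ is a cocycle on $D$. All EALAs arise in this way.
Allison and Faulkner \cite[\S6]{AF} proved that isotopic Lie tori have the same
family, and that two families with a common member come from isotopic Lie tori.
Their isomorphisms are required to respect the Cartan subalgebra and the form,
and their theorem does not decide when two members of a family are isomorphic.

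Later work addressed the Cartan subalgebra. Suppose that the base field is
algebraically closed and that $L$ is fgc, that is, finitely generated over its
centroid. Chernousov, Gille and Pianzola \cite{CGP} proved a conjugacy theorem for
$L$, using multiloop realizations, group schemes and buildings, and Allison
\cite{A} showed that it makes isomorphism equivalent to isotopy. Under the same
assumptions, Chernousov, Neher, Pianzola and Yahorau \cite{CNPY} lifted conjugacy
to EALAs. The remaining Lie tori with $\Lm$ finitely generated are special linear
algebras over quantum tori. They and their EALAs were treated by Chernousov, Neher
and Pianzola \cite{CNP1,CNP2}, using specialization to positive characteristic.

This article goes beyond these results in three ways.

First, we prove that \emph{isomorphic centreless Lie tori are isotopic, over any
field of characteristic $0$ and for torsion-free grading groups of any rank}
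(Theorem~\ref{thm:tori}). This is false if torsion is allowed. We also obtain
conjugacy for all EALAs over any such field (Theorem~\ref{thm:conj}). Both
statements follow from the works above when the field is algebraically closed and
$\Lm$ is finitely generated; the removal of those hypotheses is what is new. Our
proof does not use those conjugacy theorems, nor does it distinguish between types
or between the fgc and non-fgc cases.

Second, we pass from families to their members. \emph{Two EALAs $E(L,D,\tau)$ and
$E(L',D',\tau')$ are isomorphic as Lie algebras if and only if they are isomorphic
as EALAs, and this happens if and only if an isotopy carries $D$ to $D'$ and the
cohomology class of $\tau$ to that of $\tau'$} (Theorem~\ref{thm:class}).

Third, we solve the problem of finding all $\tau$, raised in
\cite[Remark 6.4]{AF}, when $L$ is fgc of nullity $2$ and $D$ is as large as
possible. The resulting EALAs are classified by $L$ and two scalars
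(Theorem~\ref{thm:two}).

After the preparatory sections \ref{sec:tori} and \ref{sec:EALA}, we show in
section \ref{sec:completion} that conjugacy holds in a completion. The key step is
a dimension count on large cubes in $\Lm$, an idea familiar from the theory of
amenable group algebras. In sections \ref{sec:isotopy} and \ref{sec:class} we
return to the original algebra by taking leading terms. Section \ref{sec:two}
treats nullity~$2$.

\smallskip\noindent\emph{Assumptions and notation:}
Algebras are over a field $\F$ of characteristic $0$. Unless stated otherwise,
$\Lm$ is a \emph{torsion-free abelian group}, not necessarily finitely generated.
We let $\De$ be a finite irreducible root system, possibly nonreduced, with $0$
included. We put $\De^\times=\De\setminus\{0\}$, $Q=\Z\De$ and $G=Q\times\Lm$, and
we regard $\Lm$ as a subgroup of $G$. If $A$ is $G$-graded and $\rho=(\al,\lm)$,
we write $\bar\rho=\al$ and denote the component of degree $\rho$ by $A(\rho)$ or
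$A_\al^\lm$. The sums of these spaces over $\lm$ and over $\al$ are $A_\al$ and
$A^\lm$. Primed symbols refer to a second Lie torus or EALA.

\section{Lie tori}\label{sec:tori}

\begin{definition}[\cite{Y,N1}]
A \emph{Lie $\Lm$-torus of type $\De$} is a $G$-graded Lie algebra $L$ such that:
\begin{itemize}
\item[(LT1)] $L_\al\ne0$ if and only if $\al\in\De$.
\item[(LT2)] $L_\al^0\neq0$ for indivisible $\al\in\De^\times$. For each $\rho$ in
$R:=\{\rho: \bar\rho\ne0,\ L(\rho)\ne0\}$ we have $L(\rho)=\F e_\rho$ and
$L(-\rho)=\F f_\rho$, where $[e_\rho,f_\rho]$ acts on $L_\beta$ as
$\langle\beta,\bar\rho^\vee\rangle$.
\item[(LT3)] The $e_\rho$, $\rho\in R$, generate $L$.
\item[(LT4)] The $\lm$ with $L^\lm\ne0$ generate $\Lm$.
\end{itemize}
\end{definition}

Requiring every root to occur in (LT1) loses no generality
\cite[Remark 1.1.11]{ABFP}. The facts in this paragraph are in
\cite[\S\S1.1, 1.2]{ABFP}, where $\Lm$ is arbitrary. For $\rho\in R$, the
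automorphism $\exp(\ad e_\rho)\exp(-\ad f_\rho)\exp(\ad e_\rho)$ maps $L(\sg)$
onto $L(w_\rho\sg)$, where
$w_\rho\sg=\sg-\langle\bar\sg,\bar\rho^\vee\rangle\rho$. Call a root of minimal
nonzero length \emph{short}. The set $S=\{\lm:(\al,\lm)\in R\}$ is the same for
all short $\al$. It contains $0$, is symmetric and generates $\Lm$; so $R$
generates $G$. If $L$ is centreless, then $L^0$ is a finite dimensional split
simple algebra with splitting Cartan subalgebra $\fh=L_0^0$, the $L_\al$ are the
root spaces of $\fh$, and $[e_\rho,f_\rho]=\bar\rho^\vee\in\fh$.

By $\mathfrak{sl}_2$-theory, if $\rho,\sg\in R$ then
\begin{equation}\label{eq:sl2}
(\ad e_\rho)^mL(\sg)=L(\sg+m\rho)\ne0\quad\text{when }
m=-\langle\bar\sg,\bar\rho^\vee\rangle\ge0 .
\end{equation}
Finally, if $L$ is centreless and $\Lm$ is finitely generated, then $L$ has a
nondegenerate invariant symmetric graded form $(\ |\ )$, unique up to a scalar
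\cite[Thms.~2.2 and 7.1]{Y}.

The next three lemmas are of a standard kind (compare \cite{N1,BN}). We prove them
in the generality that we need.

\begin{lemma}\label{lem:period}
We have $R+12\Lm=R$. If $L$ is centreless and $\Lm$ is finitely generated, then
the dimensions of the spaces $L^\lm$ are bounded.
\end{lemma}

\begin{proof}
For $\al$ short and $\mu\in S$, the map $w_{(\al,0)}w_{(\al,\mu)}$ sends
$(\beta,\lm)$ to $(\beta,\lm-c\mu)$, where $c=\langle\beta,\al^\vee\rangle$. Given
$\beta\in\De^\times$, we can choose $\al$ with $c\ne0$, and then $c$ divides $12$.
This proves the first claim.

If $\Lm$ is finitely generated, finitely many of these maps suffice, and $R$ is
finite modulo $12\Lm$. Hence $L$ is generated by finitely many
$e_{\rho_1},\dots,e_{\rho_N}$. If $L$ is centreless,
$x\mapsto([x,e_{\rho_i}])_i$ embeds $L_0^\lm$ in a space of dimension at most $N$.
\end{proof}

\begin{lemma}\label{lem:linear}
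Let $M$ be a torsion-free abelian group, and suppose that $f:R\to M$ satisfies
$f(\sg+m\rho)=f(\sg)+mf(\rho)$ whenever
$m=-\langle\bar\sg,\bar\rho^\vee\rangle\ge0$. Then $f$ extends to a homomorphism
$G\to M$.
\end{lemma}

\begin{proof}
Applying the hypothesis to $\sg$ or to $w_\rho\sg$, we get
$f(w_\rho\sg)=f(\sg)-\langle\bar\sg,\bar\rho^\vee\rangle f(\rho)$ for all
$\rho,\sg\in R$. As $R$ generates $G$, we may replace $M$ by $M\otimes\mathbb Q$.
Subtracting a homomorphism, we may assume that $f(\al,0)=0$ for all simple roots
$\al$. Then $f$ is invariant under the Weyl group of $\De$, so $g(\mu)=f(\al,\mu)$
does not depend on the short root $\al$. We have $g(0)=0$, $g(-\mu)=-g(\mu)$ and
$g(\lm-2\mu)=g(\lm)-2g(\mu)$ for $\lm,\mu\in S$. Hence $\nu\mapsto\frac12g(2\nu)$
is a homomorphism on $\Lm$ that extends $g$. Subtracting it, we may assume that
$f(\sg)=0$ whenever $\bar\sg$ is short. Given $\rho\in R$, choose such a $\sg$
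with $\langle\bar\sg,\bar\rho^\vee\rangle\ne0$. Then $f(w_\rho\sg)=f(\sg)=0$, so
$f(\rho)=0$.
\end{proof}

\begin{lemma}\label{lem:centroid}
Let $L$ be centreless. Its centroid $\Cent(L)$ is $\Lm$-graded, the units of
$\Cent(L)$ are the nonzero homogeneous elements, and every nonzero
$c\in\Cent(L)$ is injective. Every nonzero ideal of $L$ contains $cL$ for some
such $c$.
\end{lemma}

\begin{proof}
An ideal contained in $L_0$ is central by (LT3). So a nonzero $G$-graded ideal
contains some $e_\rho$, hence $\bar\rho^\vee$, hence all $L_\beta$ with
$\langle\beta,\bar\rho^\vee\rangle\neq0$. Since $\De$ is irreducible, the ideal is
$L$. Now an element of $\Cent(L)$ preserves each $L_\al$ and is determined by its
value on one $e_\rho$. So it has finitely many homogeneous components, and each
nonzero component is bijective. Ordering $\Lm$ and comparing highest and lowest
components gives the claims about units and injectivity.

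Let $x=x_1+\dots+x_m$ be a nonzero element of an ideal $I$ with as few homogeneous
components $x_i$ as possible. Let $\mathcal M$ be the unital associative algebra
generated by $\ad L$. By minimality, a homogeneous element of $\mathcal M$ that
kills $x_1$ also kills $x$. So $ax_1\mapsto ax$ is a well-defined nonzero
$\mathcal M$-endomorphism $c$ of $\mathcal Mx_1=L$, and $cL\subseteq I$.
\end{proof}

\begin{definition}
An \emph{isotopy} $\ph:L\to L'$ is an algebra isomorphism for which there is a
group isomorphism $f:G\to G'$ with $f(\Lm)=\Lm'$ and $\ph(L(\rho))=L'(f(\rho))$
for all $\rho$.
\end{definition}

Such an $f$ has the form $f(\al,\lm)=(f_r(\al),f_e(\lm-s(\al)))$ with
$s\in\Hom(Q,\Lm)$. So an isotopy is precisely a bi-isomorphism of an isotope
$L^{(s)}$ onto $L'$ in the sense of \cite{ABFP,AF}, and $L$ and $L'$ are
\emph{isotopic} when an isotopy exists.

\section{The construction of EALAs}\label{sec:EALA}

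In this section $L$ is centreless and $\Lm$ is finitely generated. We normalize
the form on $L$ by $(\al^\vee|\al^\vee)=2$ for short $\al$. By uniqueness of the
form, isotopies are then isometries.

The centroid is a group algebra $\bigoplus_{\gm\in\Gm}\F t^\gm$, where $\Gm$ is a
subgroup of $\Lm$ \cite[Prop.~3.13]{BN}. For $\theta\in\Hom(\Lm,\F)$, let
$\partial_\theta$ act on $L^\lm$ as $\theta(\lm)$, and write
$\lm(\partial_\theta)=\theta(\lm)$. The algebra $\SCDer(L)$ of skew-centroidal
derivations is spanned by the $t^\gm\partial_\theta$ with $\theta(\gm)=0$. Its
product is
\[
[t^\gm\partial_\theta,t^\delta\partial_\eta]
=t^{\gm+\delta}\big(\theta(\delta)\partial_\eta-\eta(\gm)\partial_\theta\big),
\]
so components of opposite degrees commute.

Let $\cP(L)$ be the set of pairs $(D,\tau)$ of the following kind. First, $D$ is a
graded subalgebra of $\SCDer(L)$ such that $D^0$ separates the elements of $\Lm$.
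Its graded dual $C$, with $C^\gm=(D^{-\gm})^*$, carries the coadjoint action.
Second, $\tau:D\times D\to C$ is a graded $2$-cocycle such that $\tau(D^0,D)=0$ and
$\tau(d_1,d_2)(d_3)$ is cyclically symmetric. Then
$E=E(L,D,\tau)=D\oplus L\oplus C$ has the product
\begin{multline*}
[d_1+l_1+c_1,\,d_2+l_2+c_2]=[d_1,d_2]+\big([l_1,l_2]+d_1l_2-d_2l_1\big)\\
+\big(d_1\cdot c_2-d_2\cdot c_1+\sg_D(l_1,l_2)+\tau(d_1,d_2)\big),
\end{multline*}
where $\sg_D(l_1,l_2)(d)=(dl_1|l_2)$. It has the form
$(l_1|l_2)+c_1(d_2)+c_2(d_1)$ and the Cartan subalgebra
$H=D^0\oplus\fh\oplus C^0$.

An \emph{EALA isomorphism} is an algebra isomorphism that matches the Cartan
subalgebras and preserves the forms up to a scalar. Neher's theorem
\cite[Thm.~6]{N2} states that $E(L,D,\tau)$ is an EALA, of \emph{nullity}
$\rank\Lm$, and that every EALA is isomorphic as an EALA to one of these.
Multiplying the form on $L$ by $a$ has the same effect as dividing $\tau$ by $a$,
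so our normalization omits no EALA. It is needed, however, because rescaling
$\tau$ can change the isomorphism class (Theorem~\ref{thm:two}).

The root spaces of $H$ form a $G$-grading of $E$, with $E_\al=L_\al$ for
$\al\ne0$ and $E_0=D\oplus L_0\oplus C$. The $e_\rho$ generate the \emph{core}
$K=L\oplus C$, which is a Lie torus with centre $C$ \cite[\S6]{AF}. Also $C^0$ is
central in $E$, since $[D,D]^0=0$.

\begin{lemma}\label{lem:core}
If $d\in\SCDer(L)$, $l\in L$ and $d+\ad l=0$, then $d=0$ and $l=0$. Moreover $K$
is the smallest nonabelian ideal of $E$. So $K$ and $C$ depend only on the Lie
algebra $E$, as was shown in \cite{CNPY}.
\end{lemma}

\begin{proof}
We may assume that $d=t^\gm\partial_\theta$ and $l\in L^\gm$. Then
$t^{-\gm}l\in L^0$ centralizes $L^0$, so $l=0$. Next, ideals of $E$ are
$G$-graded. One that contains some $e_\rho$ contains $K$, as in
Lemma~\ref{lem:centroid}. Any other ideal lies in $E_0$, so it centralizes $K$ and
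is contained in $C$ by the first claim.
\end{proof}

The space $D_+=\bigoplus_{\gm\ne0}D^\gm$ is an ideal of $D$. We identify $\tau$
with the alternating form $\tau(d_1,d_2)(d_3)$ on $D_+$. This form has \emph{degree
zero}: it vanishes on homogeneous triples whose degrees do not add up to $0$. The
$2$-cocycle identity for $\tau$, evaluated at a fourth element, is the $3$-cocycle
identity for this form with trivial coefficients. It holds automatically if an
argument lies in $D^0$. So the possible $\tau$ are exactly the $3$-cocycles of
degree zero on $D_+$. We let $[\tau]$ be the class of $\tau$ in
\[
\cH(D):=H^3(D_+,\F)_0,
\]
the third cohomology of the complex of cochains of degree zero.

An isotopy $\ph:L\to L'$ induces an isomorphism $\ph_*:\SCDer(L)\to\SCDer(L')$,
\[
\ph_*(t^\gm\partial_\theta)=(\ph t^\gm\ph^{-1})\,\partial_{\theta\circ f_e^{-1}},
\]
and hence a bijection $(D,\tau)\mapsto(\ph_*D,\ph_*\tau)$ from $\cP(L)$ to
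$\cP(L')$. We will use the following result. It is proved in \cite[Thm.~6.2]{AF}
for the identity map $L\to L^{(s)}$, and for a bi-isomorphism it is transport of
structure.

\begin{theorem}[Allison and Faulkner]\label{thm:AF}
For each isotopy $\ph:L\to L'$ there is an EALA isomorphism
$E(L,D,\tau)\to E(L',\ph_*D,\ph_*\tau)$ that induces $\ph$ on $K/C=L$.
\end{theorem}

\section{Conjugacy in a completion}\label{sec:completion}

If $G$ is totally ordered, the \emph{leading term} $\lt(x)$ of a nonzero element
$x$ of a $G$-graded algebra is its nonzero component of highest degree. We call an
element $y$ \emph{integral} if $\ad y$ is diagonalizable with finitely many
eigenvalues, all of them integers. We then let $P_b$ be the sum of the eigenspaces
with eigenvalue at most $b$.

\begin{lemma}[Key lemma]\label{lem:count}
Suppose that $L$ is centreless, $\Lm$ is finitely generated, $G$ is totally
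ordered and $y\in L$ is integral. For each $\al\in\De^\times$ there are
$\rho\in R$ with $\bar\rho=\al$, an integer $b$, and elements $x\in P_b$ and
$x'\in P_{-b}$ such that $\lt(x)=e_\rho$ and $\lt(x')=f_\rho$.
\end{lemma}

\begin{proof}
Let $W_b(\rho)\subseteq L(\rho)$ be the subspace consisting of $0$ and the leading
terms of degree $\rho$ of elements of $P_b$. Invariance of the form gives
$P_b\perp P_{-b-1}$. If $x,x'$ have leading degrees $\rho,-\rho$, then
$(x|x')=(\lt x|\lt x')$. Hence $W_b(\rho)\perp W_{-b-1}(-\rho)$, and
\[
\delta_b(\rho):=\dim L(\rho)-\dim W_b(\rho)-\dim W_{-b-1}(-\rho)\ge0 .
\]
We show that equality holds for most $\rho$.

Identify $\Lm$ with $\Z^n$. Let $B_k=[-k,k]^n\cap\Z^n$ and
$V_k=\bigoplus_{\lm\in B_k}L^\lm$. Fix $b$, and let $\pi$ be the projection onto
$P_b$ along the other eigenspaces. Its adjoint $\pi^*$ is the projection onto the
eigenspaces with eigenvalue at least $-b$, so $1-\pi^*$ has image $P_{-b-1}$. Both
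maps are polynomials in $\ad y$. So there is an $r$, independent of $k$, such that
both send $V:=V_{k-r}$ into $V_k$.

Let $N=V\cap\ker(1-\pi^*)$. For $x\in V$ and $z\in N$ we have $(x|z)=(\pi x|z)$.
The form is nondegenerate on $V$, so $\dim N\le\dim\pi V$. Therefore
\[
\dim(P_b\cap V_k)+\dim(P_{-b-1}\cap V_k)\ge\dim\pi V+\dim V-\dim N\ge\dim V .
\]
The leading terms of a subspace of $V_k$ span a subspace of $V_k$ of the same
dimension. Since $B_k=-B_k$, Lemma~\ref{lem:period} now gives
\[
\sum_{\rho\in Q\times B_k}\delta_b(\rho)\le\dim V_k-\dim V_{k-r}=o(k^n).
\]

Only finitely many of the functions $\delta_b$ are nonzero, and
$\{\lm:(\al,\lm)\in R\}$ contains a coset of $12\Lm$. So there is a
$\rho=(\al,\lm)\in R$ with $\delta_b(\rho)=0$ for all $b$. Take $b$ minimal with
$W_b(\rho)\ne0$. Then $\delta_{b-1}(\rho)=0$ says that $W_{-b}(-\rho)\ne0$.
\end{proof}

For the rest of this section and in the next, \emph{$(A,K,Z)$ is one of the
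following triples}:
\begin{itemize}
\item $(L,L,0)$, where $L$ is a centreless Lie torus;
\item $(E,K,C)$, where $E=E(L,D,\tau)$.
\end{itemize}
In both cases $K/Z=L$.

Let $y\in K$ be integral in $A$. Choose a subgroup $\Lm_1$, generated by a finite
subset of $S$, such that $y$ lies in the subalgebra $K_1$ generated by the
$e_{(\al,\lm)}$ with $\lm\in\Lm_1$. If $\Lm$ is finitely generated, take
$\Lm_1=\Lm$. Then $K_1$ is a Lie $\Lm_1$-torus, whose root system contains the
indivisible roots of $\De$. Choose any homomorphism $v:G\to\mathbb R$ that is
injective on $Q\times\Lm_1$. Order $G$ by the value of $v$, breaking ties by a
total order on the group $\ker v$.

Let $\wh A$ be the Lie algebra of formal sums $x=\sum x_\rho$,
$x_\rho\in A(\rho)$, such that for each real $r$ only finitely many nonzero
$x_\rho$ have $v(\rho)>r$. Put $|x|=\max\{v(\rho):x_\rho\ne0\}$. Then $\wh A$ is
complete in the topology defined by $|\ |$, the subalgebra $A$ is dense, and
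nonzero elements of $\wh A$ have leading terms. The element $y$ is integral in
$\wh A$, and its eigenspaces in $A$ are dense in those in $\wh A$, because the
projections are polynomials in $\ad y$.

As in \cite[\S3]{A}, \eqref{eq:sl2} gives the following. If
$\al,\beta\in\De^\times$, $m=-\langle\beta,\al^\vee\rangle\ge0$, and
$x\in\wh A_\al$, $x'\in\wh A_\beta$ are nonzero, then
\begin{equation}\label{eq:lead}
(\ad x)^mx'\ne0\quad\text{and}\quad\lt\big((\ad x)^mx'\big)=(\ad\lt x)^m\lt x'.
\end{equation}

Call a bicontinuous automorphism of $\wh A$ \emph{special} if it is the identity on
$\wh Z$ and on $\wh A/\wh K$, and the map that it induces on $\wh L=\wh K/\wh Z$
commutes with $\Cent(L)$. These automorphisms form a group. It contains
$\exp(\ad x)$ for $x\in\wh K$ whenever $|x|<0$ or $\ad x$ is nilpotent.

\begin{proposition}\label{prop:complete}
There is a special automorphism $u$ of $\wh A$ with $u(y)\in\fh+\wh Z$.
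\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:count} to the quotient of $K_1$ by its centre and to a simple
root $\al$, and lift the resulting elements to $x\in K_1\cap P_b$ and
$x'\in K_1\cap P_{-b}$. The components of $x$ above degree $\rho$, and those of
$x'$ above degree $-\rho$, are central in $K_1$. So $[x,x']\in P_0$ has leading
term $[e_\rho,f_\rho]\in\al^\vee+Z^0$, and $Z^0$ is central in $A$. Taking a linear
combination over the simple roots, we obtain $a\in K\cap P_0$, $h\in\fh$ and
$\ep>0$ with
\[
|a-h|\le-\ep\quad\text{and}\quad\al(h)\ne0\text{ for all }\al\in\De^\times.
\]

Suppose that the part $\sum_{\al\ne0}a_\al$ of $a$ outside $\wh A_0$ has
$|\ |\le-j\ep$, where $j\geq1$. Applying $\exp(\ad x_j)$, with
$x_j=\sum_{\al\ne0}a_\al/\al(h)$, improves this bound to $-(j+1)\ep$ and preserves
$|a-h|\le-\ep$. The product of these automorphisms converges to a special
automorphism. Replacing $y$ and $a$ by their images, and forming the $P_b$ in
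$\wh A$, we may assume that
\[
y\in\wh K,\qquad a=h+n\in P_0,\qquad n\in\wh K_0,\qquad |n|\le-\ep .
\]

The subalgebra $N=P_{-1}$ is closed, lies in $\wh K$, is stable under $\ad a$ and
contains $[a,y]$. Put
\[
m(X)=\prod_{\al\in\De^\times}\big(1-X/\al(h)\big),\qquad r_k=(1-m^k)^k .
\]
On $\wh A_\al$ with $\al\ne0$, the operator $m(\ad a)$ lowers $|\ |$ by at least
$\ep$, so $r_k(\ad a)\to1$. On $\wh A_0$ we have $\ad a=\ad n$, and $X^k$ divides
$r_k$, so $r_k(\ad a)\to0$. Thus, if $y_0$ is the component of $y$ in $\wh A_0$,
\[
y-y_0=\lim r_k(\ad a)y\in N .
\]
Now if $y_1\in y+P_{-j}$ with $j\ge1$, and $z$ is the component of $y_1$ of
eigenvalue $-j$, then $\ad z$ is nilpotent and
$\exp(-\ad z/j)\,y_1\in y+P_{-j-1}$. So finitely many such maps carry $y_0$ to
$y$. Hence $y_0=u(y)$ for a special $u$.

It remains to show that $y_0\in\fh+\wh Z$. For $\al\in\De^\times$, let
$\Sigma_\al$ be the finite set of eigenvalues of $\ad y_0$ on $\wh A_\al$. By
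\eqref{eq:lead}, $\Sigma_{-\al}+2c\subseteq\Sigma_\al$ for all $c\in\Sigma_\al$.
By symmetry the two sets have the same size, so this inclusion is an equality for
each $c$. Hence $\Sigma_\al$ has a single element $c(\al)$. By \eqref{eq:lead}
again, Lemma~\ref{lem:linear} applies to $\rho\mapsto c(\bar\rho)$. So
$c(\al)=\al(h_0)$ for some $h_0\in\fh$. Then $y_0-h_0\in\wh K$ commutes with every
$e_\rho$. The same is true of its homogeneous components, which therefore lie in
$Z$.
\end{proof}

\section{Isomorphism and isotopy for Lie tori}\label{sec:isotopy}

Suppose now that the Lie algebra $A$ has a second structure of the same kind,
denoted by primes. By Lemma~\ref{lem:core}, $K'=K$ and $Z'=Z$, so $L'=L$ as Lie
algebras. Choose $y\in\fh'$ such that the $\al'(y)$, $\al'\in\De'$, are distinct
integers. Then $y$ is integral, with eigenspaces $A'_{\al'}$. Choose $v$ and $u$ as
in section~\ref{sec:completion}.

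\begin{proposition}\label{prop:compare}
There is a group isomorphism $f:G'\to G$, with $f(\Lm')=\Lm$, that has the
following properties.
\begin{itemize}
\item[(a)] If $x\in K'(\rho')$, then $u(x)$ has no component of degree greater
than $f(\rho')$. Let $\Phi(x)$ be its component of degree $f(\rho')$.
\item[(b)] $\Phi$ is a homomorphism $K'\to K$. It induces an isotopy
$\bar\Phi:L'\to L$ that commutes with $\Cent(L)$.
\item[(c)] An element of $\Cent(L)$ of primed degree $\gm'$ has unprimed degree
$f(\gm')$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $u(y)=h_0+z$ with $h_0\in\fh$ and $z\in\wh Z$. On $\wh A_0$ the operator
$\ad u(y)=\ad z$ is diagonalizable with square zero, so it vanishes. Thus $u(y)$
acts on $\wh A_\al$ as $\al(h_0)$ for every $\al\in\De$. Counting eigenvalues gives
$|\De'|\le|\De|$, and equality follows by interchanging the two structures. So
there is a bijection $w:\De'\to\De$, with $w(-\al')=-w(\al')$, such that
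\begin{equation}\label{eq:dense}
u(A'_{\al'})\text{ is a dense subspace of }\wh A_{w(\al')} .
\end{equation}

Let $\rho'\in R'$, $\al'=\bar\rho'$ and $\al=w(\al')$. Let $h_1$ be the image of
$[u(e'_{\rho'}),u(f'_{\rho'})]$ in $\wh L$. By \eqref{eq:dense}, $h_1$ acts on
$\wh L_{w(\beta')}$ as the scalar $\langle\beta',\al'^\vee\rangle$. As $L$ is
centreless, $h_1$ is homogeneous of degree $0$. The bracket of the leading terms of
$u(e'_{\rho'})$ and $u(f'_{\rho'})$ is nonzero in $L$ by \eqref{eq:sl2}, so it
equals $h_1$. Hence $h_1\in\F\al^\vee$, and $\al(h_1)=2$ gives $h_1=\al^\vee$.
Therefore
\begin{equation}\label{eq:cartan}
\langle w(\beta'),w(\al')^\vee\rangle=\langle\beta',\al'^\vee\rangle .
\end{equation}

For $\rho'\in R'$, let $f(\rho')\in R$ be the degree of $\lt u(e'_{\rho'})$. By
\eqref{eq:sl2}, \eqref{eq:lead} and \eqref{eq:cartan}, $f$ satisfies the hypothesis
of Lemma~\ref{lem:linear}. So it extends to a homomorphism $f:G'\to G$. By
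Lemma~\ref{lem:period}, $f(\Lm')\subseteq\Lm$. The induced map $Q'\to Q$ extends
$w$, and it is injective by \eqref{eq:cartan}.

The $e'_{\rho'}$ generate $K$, so (a) holds and $\Phi$ is a homomorphism. Since $u$
fixes $Z$, we have $\Phi(Z)\subseteq Z$, and $\Phi$ induces $\bar\Phi:L'\to L$.

Let $0\ne t\in\Cent(L)$ have primed degree $\gm'$. By Lemma~\ref{lem:centroid}, $t$
is a unit, so it is also homogeneous for the unprimed grading. Comparing leading
terms in $u(te'_{\rho'})=tu(e'_{\rho'})$ proves (c). It follows that $\bar\Phi$
commutes with $\Cent(L)$. If $\ker\bar\Phi\ne0$, then Lemma~\ref{lem:centroid}
provides an injective $c\in\Cent(L)$ with $c\,\bar\Phi(L')=\bar\Phi(cL')=0$. This
is impossible, as $\bar\Phi(e'_{\rho'})\ne0$. So $\bar\Phi$ is injective.

The spaces $L(\rho)$, $\rho\in R$, have dimension $1$, so $f$ is injective on
$R'$. By Lemma~\ref{lem:period} it is injective on $\Lm'$, and hence on $G'$.

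Finally let $\rho\in R$. By \eqref{eq:dense}, $e_\rho=\lt u(x)$ for some
$x\in A'_{\al'}$, where $w(\al')=\bar\rho$. The images under $u$ of the primed
homogeneous components of $x$ have distinct leading degrees, since $f$ is
injective. So $e_\rho=\Phi(x_1)$ for one of these components $x_1$. Thus
$\bar\Phi$ and $f$ are surjective, and $f(\Lm')=\Lm$ because $Q'\to Q$ is
injective.
\end{proof}

Taking $A=L$, we obtain our first main result.

\begin{theorem}\label{thm:tori}
Let $L$ and $L'$ be centreless Lie tori over a field of characteristic $0$, with
arbitrary torsion-free groups $\Lm$ and $\Lm'$. For every Lie algebra isomorphism
$\psi:L'\to L$ there is a $\Cent(L)$-linear automorphism $\Phi$ of $L$ such that
$\Phi\psi$ is an isotopy. In particular, $L$ and $L'$ are isomorphic if and only if
they are isotopic.
\end{theorem}

\begin{example}
Torsion cannot be allowed. The matrix algebra $M_2(\F)$ has a $(\Z/2\Z)^2$-grading
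whose components are spanned by invertible matrices. Hence
$\mathfrak{sl}_2(M_2(\F))=\mathfrak{sl}_4(\F)$ is a centreless Lie
$(\Z/2\Z)^2$-torus of type A$_1$. It is also a Lie torus of type A$_3$ with
$\Lm=0$.
\end{example}

\section{Isomorphism in the theory of EALAs}\label{sec:class}

In this section all groups $\Lm$ are finitely generated.

\begin{theorem}\label{thm:conj}
Suppose that a Lie algebra $E$ over $\F$ has two EALA structures. Then there are an
automorphism $\Phi$ of $E$ and an isomorphism $f:G'\to G$ with $f(\Lm')=\Lm$ such
that $\Phi(E'(\rho'))=E(f(\rho'))$ for all $\rho'$. In particular $\Phi(H')=H$.
Moreover $\Phi$ can be chosen to be the identity on $C$ and on $E/K$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:compare} with $A=E$, and extend its part (a) to $D'$.
By part (c), $f$ identifies $\Gm'$ with $\Gm$ in a way that does not depend on $v$
or $u$. We make this identification.

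Let $x\in D'^\gm$. Suppose that the image of $u(x)$ in $\wh E/\wh C$ has a leading
term $x_1$ of degree greater than $\gm$. For $\rho'\in R'$, the element
$[u(x),u(e'_{\rho'})]=u([x,e'_{\rho'}])$ has no component above $\gm+f(\rho')$. So
$x_1$ commutes with all $\bar\Phi(e'_{\rho'})$, and hence with $L$. This
contradicts Lemma~\ref{lem:core}. Thus the sum $\xi(x)$ of the components of $u(x)$
above $\gm$ lies in $C$.

Since $u$ is the identity on $\wh E/\wh K$, the image of $x$ in $E/K=D$ has no
component above $\gm$. Repeating the argument with $-v$ in place of $v$, we see
that it has none below $\gm$. So the two gradings of $E/K$ coincide. For
$d\in(E/K)^0$, the scalar $\gm(d)$ is determined by $[d,t^\gm]=\gm(d)t^\gm$, and
$C^\gm$ is the weight space of weight $\gm$ for the action of $(E/K)^0$ on $C$. So
the two gradings of $C$ also coincide.

The next adjustment is similar to one in \cite[\S7]{CNPY}. For $d_1,d_2\in D'^0$,
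the part of positive degree of $[u(d_1),u(d_2)]=0$ gives
$d_1\cdot\xi(d_2)=d_2\cdot\xi(d_1)$. The values of $\xi$ on $D'^0$ lie in a sum of
weight spaces with nonzero weights. So there is a $c\in C$ with $\xi(d)=d\cdot c$
for all $d\in D'^0$. Replace $u$ by $\exp(\ad c)\,u$. This does not change $u$ on
$K$, and it makes $\xi$ vanish on $D'^0$. For $x\in D'^\gm$ and $d\in D'^0$, the
part above $\gm$ of $[u(d),u(x)]=\gm(d)u(x)$ now gives
$d\cdot\xi(x)=\gm(d)\xi(x)$. Hence $\xi(x)\in C^\gm$, and so $\xi(x)=0$.

Thus Proposition~\ref{prop:compare}(a) holds for all $x\in E'(\rho')$, and it
defines an endomorphism $\Phi$ of $E$. This map is the identity on $C$ and on
$E/K$, and it is bijective on $K/C$. So it is an automorphism.
\end{proof}

We can now classify the individual EALAs. The way in which $3$-cocycles enter is
modelled on Bordemann's theory of $T^*$-extensions \cite{Bo}.

\begin{theorem}\label{thm:class}
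Let $L$ and $L'$ be centreless Lie tori, $(D,\tau)\in\cP(L)$ and
$(D',\tau')\in\cP(L')$. The following are equivalent:
\begin{itemize}
\item[(a)] $E(L,D,\tau)$ and $E(L',D',\tau')$ are isomorphic as Lie algebras.
\item[(b)] They are isomorphic as EALAs.
\item[(c)] There is an isotopy $\ph:L\to L'$ such that $\ph_*D=D'$ and
$[\ph_*\tau]=[\tau']$ in $\cH(D')$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\beta$ be a bilinear form of degree zero on $D$. Define
$\psi_\beta:E(L,D,\tau)\to E(L,D,\tau')$ by
$\psi_\beta(d+l+c)=d+l+c+\beta(d,\cdot)$. From the formula for the product,
$\psi_\beta$ is an isomorphism if and only if, for all $d_i\in D$,
\begin{multline}\label{eq:beta}
(\tau-\tau')(d_1,d_2)(d_3)\\
=\beta(d_1,[d_2,d_3])-\beta(d_2,[d_1,d_3])-\beta([d_1,d_2],d_3).
\end{multline}
When $\beta$ is alternating, the right side is the coboundary of $\beta$.

``(c)$\Rightarrow$(b)'' By Theorem~\ref{thm:AF}, we may assume that $L'=L$, $D'=D$
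and $\tau-\tau'$ is the coboundary of an alternating form $\beta$ of degree zero on
$D_+$. Extend $\beta$ by zero on $D^0$. Then \eqref{eq:beta} holds, and
$\psi_\beta$ is an isometry that fixes $H$.

``(b)$\Rightarrow$(a)'' is trivial.

``(a)$\Rightarrow$(c)'' By Theorem~\ref{thm:conj} there is an isomorphism $\psi$
that matches the gradings. It induces an isotopy $\ph:L\to L'$. By
Theorem~\ref{thm:AF}, we may assume that $L'=L$, that $\ph$ is the identity, and
that $\psi$ is $G$-graded.

For $d\in D$, the element $\psi(d)$ acts on $K'/C'=L$ as $d$. So
Lemma~\ref{lem:core} gives $\psi(d)\in d+C'$ and $D'=D$. Also $\psi$ fixes each
$e_\rho$, so it is the identity on $K$. Hence $\psi=\psi_\beta$ for some $\beta$.
In \eqref{eq:beta} take $d_1\in D^\gm$, $d_2\in D^{-\gm}$ and $d_3\in D^0$. This
gives
\[
0=\gm(d_3)\big(\beta(d_1,d_2)+\beta(d_2,d_1)\big).
\]
As $D^0$ separates $\Lm$, the form $\beta$ is alternating on $D_+$. Thus
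$[\tau]=[\tau']$.
\end{proof}

Combining this with Theorem~\ref{thm:tori} and Neher's theorem, we obtain:

\begin{corollary}\label{cor:class}
Over any field of characteristic $0$, the EALAs, taken up to isomorphism of Lie
algebras, are in 1-1 correspondence with the following data: an isomorphism class
of Lie algebras that admit the structure of a centreless Lie torus of finite
nullity, represented by a Lie torus $L$; and an orbit of the group of isotopies
$L\to L$ on the set of pairs $(D,[\tau])$ with $(D,\tau)\in\cP(L)$.
\end{corollary}

\section{Nullity 2}\label{sec:two}

Suppose in this section that $\rank\Lm=\rank\Gm=2$ and $D=\SCDer(L)$. Identify
$\Gm$ with $\Z^2$, and let $a\wedge b$ be the determinant, extended to
$\Lm\subseteq\Gm\otimes\mathbb Q$. Then $D_+$ has the basis
$d_a=t^a\partial_{a\wedge\cdot}$, $0\ne a\in\Z^2$, with
$[d_a,d_b]=(a\wedge b)d_{a+b}$.

A $3$-cochain of degree zero is an alternating function $\tau(a,b,c)$ of nonzero
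vectors with $a+b+c=0$. It is a cocycle if and only if, whenever $a+b+c+d=0$,
\begin{multline}\label{eq:cocycle}
(a\wedge b)\tau(a+b,c,d)-(a\wedge c)\tau(a+c,b,d)+(a\wedge d)\tau(a+d,b,c)\\
+(b\wedge c)\tau(b+c,a,d)-(b\wedge d)\tau(b+d,a,c)+(c\wedge d)\tau(c+d,a,b)=0,
\end{multline}
where terms with coefficient zero are omitted. The coboundaries are the functions
$(a\wedge b)(g(a)+g(b)+g(c))$ with $g$ odd. Put
\[
\tau_1(a,b,c)=a\wedge b\quad\text{and}\quad\tau_3(a,b,c)=(a\wedge b)^3 .
\]
Nonzero cocycles were already known \cite[Remark 3.71]{BGK}. Indeed $\tau_1$ comes
from the invariant form on $D_+$, and $\tau_3$ from the cocycle of Eswara Rao and
Moody \cite{EM}. The point of the next theorem is that there are no others.

\begin{theorem}\label{thm:two}
The classes of $\tau_1$ and $\tau_3$ form a basis of $\cH(D)$. Consequently each
$E(L,D,\tau)$ is isomorphic to $E(L,D,\mu_1\tau_1+\mu_3\tau_3)$ for some
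$\mu_1,\mu_3\in\F$. Two such algebras, constructed from $(L,\mu_1,\mu_3)$ and
$(L',\mu_1',\mu_3')$, are isomorphic if and only if $L\cong L'$, $\mu_1=\mu_1'$ and
$\mu_3=\mu_3'$.
\end{theorem}

\begin{proof}
If $\tau=(a\wedge b)B(a,b,c)$ with $B$ symmetric, the Pl\"ucker relation turns
\eqref{eq:cocycle} into
\begin{equation}\label{eq:B}
X(B_1-B_3)=Y(B_2-B_3),\quad X=(a\wedge b)(c\wedge d),\quad
Y=(a\wedge c)(b\wedge d).
\end{equation}
Here $B_1=B(a+b,c,d)+B(c+d,a,b)$, and $B_2$, $B_3$ are defined in the same way from
the pairings $ac|bd$ and $ad|bc$. This holds trivially for $\tau_1$. For $\tau_3$,
put $p=a\wedge b$, $q=a\wedge c$ and $r=b\wedge c$; then both sides equal
$2pq(q+r)(r-p)$. Negating all three arguments fixes $\tau_1$ and $\tau_3$ and
changes the sign of every coboundary. So the two classes are independent.

Now let $\tau$ be any cocycle. Call $k$ the \emph{height} of $a=(i,k)$, and put
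$e_j=(j,0)$. For $j,k\ne0$, let $T_j(a)=j^{-1}\tau(e_j,a,-a-e_j)$. Then
$T_j(-a-e_j)=-T_j(a)$. A coboundary changes $T_j(a)$ by
$k(g(e_j)+g(a)-g(a+e_j))$, so we may assume that $T_1=0$.

\emph{Step 1.} Write $\nabla_jT(a)=T(a+e_j)-T(a)$. Applying \eqref{eq:cocycle} to
$e_j$, $e_{j'}$ and two vectors of nonzero height gives
\[
jj'(\nabla_{j'}T_j-\nabla_jT_{j'})=(j+j')\,\tau(e_j,e_{j'},e_{j''}),
\qquad j''=-j-j'.
\]
With $j'=1$, we see that $\nabla_1T_j$ is a constant $s_j$. So the left side is
$jj'(j's_j-js_{j'})$. For $j''\neq0$, multiply by $j''^2$ and sum over the cyclic
permutations of $j,j',j''$. The left sides cancel, and
$j^3+j'^3+j''^3=3jj'j''\ne0$. Hence $\tau(e_j,e_{j'},e_{j''})=0$, and so $s_j=0$.
Thus $T_j(a)=T_j(k)$ is an odd function of the height.

Coboundaries vanish on collinear triples. So every cocycle vanishes on horizontal
triples and, by symmetry, on vertical triples.

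After normalization so that $T_1=0$, the cocycles $\tau_1$ and $\tau_3$ have
$T_j(k)=(1-j)k$ and $T_j(k)=(j^2-j)k^3$. Subtracting a combination of them, we may
assume that $T_{-1}(1)=T_{-1}(2)=0$. We will show that $\tau$ is then a coboundary.

\emph{Step 2.} Fix nonzero $k_1,k_2,k_3$ with sum $0$. For a monomial
$m=x_1^{i_1}x_2^{i_2}x_3^{i_3}$, put $\delta(m)=i_1k_2-i_2k_1$. Define a linear
form $\ell$ on the homogeneous Laurent polynomials of degree $0$ by
$\ell(m)=\tau((i_1,k_1),(i_2,k_2),(i_3,k_3))$. Put
\[
p_j=\sum_rk_rx_r^j,\qquad\Sigma_j=\sum_rT_j(k_r),\qquad
N_j=k_2T_j(k_1)-k_1T_j(k_2).
\]
For $j\neq0$ and $m$ of degree $-j$, applying \eqref{eq:cocycle} to $e_j$ and the
three vectors $(i_r,k_r)$ gives
\begin{equation}\label{eq:ell}
\ell(p_jm)=-\delta(m)\Sigma_j-jN_j .
\end{equation}
Let $\sg_1,\sg_2,\sg_3$ be the elementary symmetric functions of the $x_r$. Then
$p_0=0$ and $p_{j+3}=\sg_1p_{j+2}-\sg_2p_{j+1}+\sg_3p_j$. So every $p_j$ lies in
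the ideal $(p_1,p_{-1})$, and $p_2=\sg_1p_1+\sg_3p_{-1}$. Since
$\delta(\sg_3m)=\delta(m)+k_2-k_1$, equation \eqref{eq:ell} yields
\[
\Sigma_2=\Sigma_{-1}\quad\text{and}\quad2N_2+N_{-1}=(k_2-k_1)\Sigma_{-1}.
\]
The first equation, for all $k_r$, shows that $T_2-T_{-1}$ is linear in $k$. So
$N_2=N_{-1}$. With $(k_1,k_2)=(k,1)$ and $T=T_{-1}$, the second equation becomes
\[
3\big(T(k)-kT(1)\big)=(1-k)\big(T(k)+T(1)-T(k+1)\big).
\]
By induction $T_{-1}=0$. Therefore $\ell$ vanishes on $(p_1,p_{-1})$ in degree $0$.
By \eqref{eq:ell}, all $\Sigma_j$ vanish, so $T_j(k)=c_jk$ with $c_{\pm1}=0$.

Setting $x_3=1$ and eliminating $x_2$ identifies the quotient by $(p_1,p_{-1})$, in
degree $0$, with $\F[x_1]/(x_1-1)^2$. The two independent linear forms $m\mapsto1$
and $m\mapsto\delta(m)$ vanish on the ideal, so $\ell$ is a combination of them. As
$\tau$ vanishes on vertical triples, $\ell$ is a multiple of $\delta$. Hence
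$\tau=(a\wedge b)B$, where $B$ is a symmetric function of the heights if these are
all nonzero, and $B=c_j$ if one argument is $e_j$.

\emph{Step 3.} Apply \eqref{eq:B} with heights $1,-1,2,-2$ and $a+b=e_j$. For fixed
$j$, the quantities $X=-2j^2$, $B_1=c_j+c_{-j}$, $B_2$ and $B_3$ are constant, but
$Y$ is not. So $B_1=B_2=B_3$. Thus $c_j+c_{-j}$ is independent of $j$, and
therefore zero. Subtracting the coboundary with $g(e_j)=c_j$ and $g=0$ elsewhere,
we may assume that $B$ depends only on the heights and vanishes when one of them is
$0$.

For any four nonzero heights with sum $0$, the quadratic functions $X$ and $Y$ of
the first coordinates are linearly independent. So $B_1=B_2$. With
$\beta(k,l)=B(k,l,-k-l)$, this says that
\[
\beta(k_1,k_2)+\beta(k_1+k_2,k_3)=\beta(k_1,k_3)+\beta(k_1+k_3,k_2).
\]
Subtracting a coboundary whose $g$ depends only on the height, we may assume that
$\beta(k,1)=0$ for $k\ge1$. Taking $k_3=1$ then gives $\beta(k+1,l)=\beta(k,l)$ for
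$k,l\ge1$, so $\beta(k,l)=0$ for such $k,l$. The heights $k,-k,l,-l$ give
$\beta(-k,-l)=-\beta(k,l)$. Hence $B=0$, which proves the first statement.

An isotopy $\ph$ sends $d_a$ to $\epsilon\chi(a)d'_{f(a)}$, where $\chi$ is a
character of $\Gm$ and $\epsilon=\pm1$ is the determinant of $f:\Gm\to\Gm'$. Since
$f(a)\wedge f(b)=\epsilon\,a\wedge b$, the map $\ph_*$ carries $\tau_1$ and
$\tau_3$ to the corresponding cocycles for $L'$. The remaining statements now
follow from Theorems~\ref{thm:tori} and~\ref{thm:class}.
\end{proof}

\section{Some concluding remarks}

\noindent\emph{Coordinate algebras:} By Theorem~\ref{thm:tori}, the criteria for
isotopy in \cite[\S\S8--11]{AF} are also criteria for isomorphism of the ungraded
Lie algebras, over any field of characteristic $0$. For example, two Jordan tori
have isomorphic Tits--Kantor--Koecher algebras if and only if they are isotopic.

\medskip\noindent\emph{Higher nullity:} Suppose that $\Lm$ is finitely generated,
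$\rank\Gm\ge2$ and $D=\SCDer(L)$. The cocycle of \cite{EM} restricts to
\[
\tau(t^a\partial_\theta,t^b\partial_\eta,t^c\partial_\zeta)
=\theta(b)\eta(c)\zeta(a),\qquad a+b+c=0,
\]
which is preserved by every isotopy. Choose a subgroup $\Z^2$ of $\Gm$ and extend
its determinant to an alternating $\mathbb Q$-valued form on $\Lm$. The elements
$d_a$, defined as in section~\ref{sec:two}, span a subalgebra of $D_+$ on which
$\tau$ restricts to $\tau_3$. So $[\tau]\ne0$. By Theorem~\ref{thm:class}, the
algebras $E(L,D,\mu\tau)$, $\mu\in\F$, are pairwise nonisomorphic, although they
have the same core and the same $D$.

\medskip\noindent\emph{What remains:} Corollary~\ref{cor:class} is valid in every
nullity, but turning it into a list requires knowing the subalgebras $D$ and the
spaces $\cH(D)$. We have computed $\cH(D)$ only in the case of
section~\ref{sec:two}. In particular, we have not determined $\cH(\SCDer(L))$ when
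$\rank\Gm\ge3$.

\end{document}
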